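\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{The Least Degree of a Diameter-Preserving Subgraph of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta(n)$ be the least possible maximum degree of a spanning subgraph of the hypercube $Q_n$ with diameter $n$. Erd\H{o}s--Hamburger--Pippert--Weakley asked whether $\Delta(n)$ is bounded, and Nenadov--Sawhney--Sudakov--Wagner showed that $\Delta(n)\le 120$. We prove that
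\[\Delta(n)=4\]
for all sufficiently large $n$. For the lower bound we show that in a subgraph of maximum degree three, almost all pairs of vertices are at distance greater than $n$. We also give an explicit construction showing that $\Delta(n)\le 6$ for every $n$.
\end{abstract}

\section{Introduction}

The hypercube $Q_n$ is the graph on $\{0,1\}^n$ in which two vertices are adjacent when their Hamming distance is one. Its degree and its diameter are both equal to $n$. Since high degrees are costly in a communication network, it is natural to ask how far the degree can be reduced by deleting edges before distances start to suffer. See~\cite{survey} for a survey of such problems in general graphs, and~\cite{AHK,EHPW,NSSW} for the hypercube.

Write $\Delta(n)$ for the least possible maximum degree of a spanning subgraph of $Q_n$ with diameter $n$. Erd\H{o}s--Hamburger--Pippert--Weakley~\cite{EHPW} noted that the diameter can be preserved with average degree $2+o(1)$, and posed the corresponding problem for the maximum degree.

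\begin{question}[Erd\H{o}s--Hamburger--Pippert--Weakley~\cite{EHPW}]
Is $\Delta(n)$ bounded?
\end{question}

Nenadov--Sawhney--Sudakov--Wagner~\cite{NSSW} answered this by proving that $\Delta(n)\le120$, and we know of no better bound in the literature. In the other direction, $\Delta(n)\ge3$ for $n\ge3$, because Hamilton paths and cycles have too large a diameter. Our main result gives the exact value.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ we have $\Delta(n)=4$.
\end{theorem}

We prove both inequalities in a stronger form. First, very few vertices of degree four are needed.

\begin{theorem}\label{thm:four}
For all sufficiently large $n$, the cube $Q_n$ has a spanning subgraph of diameter $n$ and maximum degree at most $4$, in which the proportion of vertices of degree $4$ is at most $2^{-\Omega(n^{2/3})}$.
\end{theorem}

Second, if there are no such vertices then almost every pair is too far apart.

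\begin{theorem}\label{thm:three}
Let $C,\gamma>0$ be fixed and let $n$ be sufficiently large. If $G$ is a spanning subgraph of $Q_n$ with maximum degree at most $3$, then fewer than $\gamma 4^n$ ordered pairs $(x,y)$ satisfy $\dist_G(x,y)\le n+C$.
\end{theorem}

Theorem~\ref{thm:three} does not follow from counting, since the Moore bound allows $3\cdot2^n-2$ vertices in a ball of radius $n$. In fact it is false for general graphs on $2^n$ vertices, as the typical distance in a random cubic graph of this order is $n+O(1)$; see~\cite{HHV}.

Finally, we improve the bound of~\cite{NSSW} with no assumption on the dimension.

\begin{theorem}\label{thm:six}
For every $n$ we have $\Delta(n)\le6$.
\end{theorem}

Theorems~\ref{thm:four}, \ref{thm:three} and~\ref{thm:six} are proved in Sections~\ref{sec:four}, \ref{sec:three} and~\ref{sec:six}, respectively. Section~\ref{sec:concl} lists the questions that remain.

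\section{Subgraph of maximum degree four preserving diameter}\label{sec:four}

In this section we prove Theorem~\ref{thm:four}, and $n$ is large throughout. We regard vertices as vectors over $\F$ and identify a vector with its support, so $|x+y|$ is the Hamming distance. The restriction of $x$ to a set $I$ of coordinates is $x_I$, the unit vectors are $e_i$, and $\log$ has base two.

The basic move is taken from~\cite{NSSW}, and goes back to the cube-connected cycles~\cite{PV}. We walk along a fixed path in one block of coordinates, and each vertex of the path lets us correct a few coordinates outside the block. With degree four there is room for only two corrections per vertex, so we must spend about $n/2$ steps on such paths. On average this leaves no steps for getting to the paths in the first place. To gain some, we store many random paths in a sparse family of subcubes, and use a network of degree three to reach two of them which suit the given pair of vertices unusually well.

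Let $t$ be the power of two with $n^{2/3}\le t<2n^{2/3}$, and put
\[r=\lfloor t/100\rfloor,\qquad q=2(\log t+1),\qquad L=\lceil\sqrt n\rceil.\]
We partition the coordinates as $[n]=Z\cup P\cup D_1\cup D_2$. Here $|Z|=t$, the size $|P|=O(t\log t)$ is fixed in Lemma~\ref{lem:ladder}, and the sizes of $D_1$ and $D_2$ differ by at most one. We call $x_Z$ the \emph{key} of $x$. The next three lemmas supply the structure needed on $Z$, on $P$ and on the $D_j$.

\begin{lemma}\label{lem:code}
There is a linear code $\cC\subset\F^Z$ of codimension $r$ with the following properties.
\begin{itemize}
\item[(i)] Every nonzero codeword has weight at least $3$ and at most $t-2L-2$.
\item[(ii)] If $z\in\F^Z$, $S\subset Z$ and $|S|>2t/3$, then at least $2^r$ codewords $c$ satisfy $c+z\subset S$ and $|c+z|\le2r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cC$ be the kernel of a uniformly random $r\times t$ matrix over $\F$. There are $t^{O(L)}=2^{o(r)}$ nonzero vectors of a weight forbidden by (i), and each lies in $\cC$ with probability $2^{-r}$. By Hoeffding's inequality, the probability that some nonempty sum of rows has weight less than $t/3$ is at most $2^re^{-t/18}=o(1)$. Fix a matrix for which (i) holds and there is no such sum.

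If $|S|>2t/3$, then no nonempty sum of rows vanishes on $S$, so the columns indexed by $S$ have rank $r$. Choose $S'\subset S$ of size $2r$ whose columns still have rank $r$. Every coset of $\cC$ then contains exactly $2^r$ subsets of $S'$, which gives (ii).
\end{proof}

By (i), no two codewords are adjacent, and every key has at most one neighbor in $\cC$.

Suppose that some vertices of a graph are labelled by elements of $Z$. A \emph{round} is a walk on which every element of $Z$ appears as a label. We write $|W|$ for the length of a walk $W$.

\begin{lemma}\label{lem:ladder}
For some set $P$ of size $O(t\log t)$ there is a spanning subgraph $H$ of the cube on $\F^P$, with maximum degree $3$ and with its vertices of degree $2$ labelled by elements of $Z$, such that the following holds. For all $a,b\in\F^P$ there are walks $W_a$ from $a$ to some $a'$ and $W_b$ from $b$ to some $b'$ in $H$, each a concatenation of $q$ rounds, with
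\[|W_a|+|W_b|+|a'+b'|\le|P|.\]
\end{lemma}

\begin{proof}
Let $N$ be the least power of two with $N\ge10tq$. A \emph{ladder} consists of two copies of the cycle $\mathbb Z_N$, with a rung joining the two copies of each even position. Label the vertices at odd positions by the elements of $Z$ in cyclic order, so that any $2t$ consecutive steps along either cycle form a round.

Let $K$ be the disjoint union of $16$ ladders. Identify $V(K)$ with $\F^4\times\F^{\log(2N)}$ so that the first component specifies the ladder. Let $P$ consist of $E(K)$ and four special coordinates. Define a linear map $\sigma\colon\F^P\to V(K)$ by sending $e_f$, for $f\in E(K)$, to the sum of the ends of $f$, and sending the four special unit vectors to a basis of $\F^4\times\{0\}$. Then $\sigma(a)$ and $\sigma(b)$ lie in the same ladder exactly when $a$ and $b$ agree on all special coordinates.

In $H$, join $a$ to $a+e_f$ for every edge $f$ of $K$ at $\sigma(a)$, and give $a$ the label of $\sigma(a)$ if there is one. This rule is symmetric, since $\sigma(a+e_f)$ is the other end of $f$. Every walk in $K$ from $\sigma(a)$ lifts to a walk in $H$ from $a$.

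Let $A\subset P$ be the set on which $a$ and $b$ agree. Suppose we lift two edge-disjoint paths of $K$, starting at $\sigma(a)$ and $\sigma(b)$, and let $U$ be the union of their edge sets. Then
\[|W_a|+|W_b|+|a'+b'|=|U|+|a+b+U|=|P|-|A|+2|A\cap U|.\]
So we need $|A\cap U|\le|A|/2$, and we achieve this in expectation. Given a starting vertex and a direction around $\mathbb Z_N$, form a random path as follows. Take one or two steps to the next even position, cross the rung there with probability $1/2$, and take $2tq$ more steps in the same direction. This path is a concatenation of $q$ rounds.

If $\sigma(a)$ and $\sigma(b)$ lie in different ladders, choose both directions uniformly at random. Every edge is then used with probability at most $1/2$, as required. If they lie in the same ladder, their positions are the ends of an arc of $\mathbb Z_N$ of length at least $N/2$, and we direct both paths into this arc from its two ends. The paths are edge-disjoint because $2(2tq+2)<N/2$. All but at most four edges are used with probability at most $1/2$, and the four special coordinates lie in $A$ and are never used. Hence again $\E|A\cap U|\le|A|/2$.
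\end{proof}

Let $\ell$ be the least odd integer with
\begin{equation}\label{eq:ell}
2(\ell-1)(1-1/L)\ge n/2+|P|.
\end{equation}
Then $\ell=n/4+O(t\log t)$ and $|D_j|=2\ell+O(t\log t)$. A \emph{rail} is a path of length $\ell$ in the cube on $\F^{D_j}$ in which any $L$ consecutive edges have distinct directions. For $u,v\in\F^{D_j}$, we say that a rail \emph{serves} $(u,v)$ if its ends are $u$ and $u+U$, where
\begin{equation}\label{eq:serve}
\ell+|v+U|\le\max\{|v|,\,|D_j|-L\}.
\end{equation}

\begin{lemma}\label{lem:rail}
For $j\in\{1,2\}$ there is a random family of vertex-disjoint rails in $\F^{D_j}$ which contains a rail serving $(u,v)$ with probability at least $2^{-o(t)}$, uniformly over $u,v\in\F^{D_j}$.
\end{lemma}

\begin{proof}
We first choose one rail $R$ starting at $0$. With probability $1/2$, it flips the elements of a uniformly random $\ell$-subset of $D_j$ in increasing order. Otherwise it flips $i_1,\dots,i_h,i_1,\dots,i_{h-1}$, where $\ell=2h-1$ and $i_1,\dots,i_h\in D_j$ are fixed and distinct. Let $U$ be the other end of $R$.

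Take a maximal family of vertex-disjoint translates of $R$. A translate meets at most $(\ell+1)^2\le n^2$ translates, so the family has at least $2^{|D_j|}/n^2$ members. Shift the whole family by a uniformly random vector. Given $R$, some member now starts at $u$ with probability at least $n^{-2}$. It remains to show that $U$ satisfies~\eqref{eq:serve} with probability at least $2^{-o(t)}$.

If $|v|\le n/5$, the second kind of rail works, since it has $|U|=1$. So assume $|v|>n/5$ and condition on $R$ being of the first kind. Put $k=|D_j|-|v|$ and $a=\max\{0,\lfloor(k-L)/2\rfloor\}$. If $|U\setminus v|=a$, then $\ell+|v+U|=|v|+2a$ and~\eqref{eq:serve} holds. This has probability
\[\binom ka\binom{|v|}{\ell-a}\Big/\binom{|D_j|}{\ell}\ \ge\ 2^{-k}\binom ka\cdot2^{-|v|}\binom{|v|}{\ell-a}.\]
The binary entropy of $p$ is at least $4p(1-p)$, so $2^{-m}\binom mi\ge2^{-(m-2i)^2/m}/(m+1)$ for $m\ge1$ and $0\le i\le m$. As $0\le k-2a\le\min\{k,L+1\}$, the first factor is at least $2^{-O(L)}$. Also
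\[|v|-2(\ell-a)=|D_j|-2\ell-(k-2a)=O(t\log t),\]
so the second factor is at least $2^{-O(t^2\log^2t/n)}$. Both exponents are $o(t)$.
\end{proof}

We now define the graph $G$. For $c\in\cC$, the \emph{chamber} $c$ is the set of vertices with key $c$. Vertices in no chamber are \emph{outer}. Independently for each chamber, choose a uniformly random \emph{type} $j\in\{1,2\}$, a uniformly random ordered pair $(\alpha,\beta)$ of distinct elements of $Z$, and a family of rails in $\F^{D_j}$ as in Lemma~\ref{lem:rail}.

On a rail $u_0u_1\dots u_\ell$ of this family, call $u_i$ a \emph{station} if $0<i<\ell$ and $L\nmid i$. By~\eqref{eq:ell} we can distribute the directions in $P\cup D_{3-j}$ among the stations of each rail, at most two to a station. All points of $\F^{D_j}$ other than stations are \emph{gates}. In particular the ends of rails and the points on no rail are gates. The edges of $G$ are as follows.
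\begin{itemize}
\item Let $x$ lie in a chamber of type $j$. We include the edges at $x$ in the directions of the rail edges at $x_{D_j}$. If $x_{D_j}$ is a station we also include the directions assigned to it, and if it is a gate we also include the directions $\alpha$ and $\beta$.
\item Let $x$ be outer. We include the edges at $x$ in the directions of the edges of $H$ at $x_P$. If $x_P$ has a label $i$ and $x+e_i$ is outer, we also include the direction $i$.
\end{itemize}
Each edge is prescribed by both of its ends, except for the edges which leave a chamber at a gate. An outer vertex receives at most one of these, since its key has at most one neighbor in $\cC$. Hence $G$ has maximum degree at most $4$. The key of a vertex of degree $4$ is within distance one of $\cC$, so the proportion of such vertices is at most $(t+1)2^{-r}$.

\begin{lemma}\label{lem:choice}
With probability $1-o(1)$ the following holds for all $j\in\{1,2\}$, all keys $z\notin\cC$, all $S\subset Z$ with $|S|>2t/3$ and all $u,v\in\F^{D_j}$. Some chamber $c$ of type $j$ has a rail serving $(u,v)$ and satisfies
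\[\alpha\in c+z\subset S,\qquad|c+z|\le2r,\qquad\beta\in S\setminus(c+z).\]
\end{lemma}

\begin{proof}
Fix $j,z,S,u,v$ and consider $2^r$ codewords $c$ given by Lemma~\ref{lem:code}(ii). For each of them both $c+z$ and $S\setminus(c+z)$ are nonempty. So each has all the required properties with probability at least $\frac12t^{-2}2^{-o(t)}$, independently of the others. They all fail with probability at most $\exp(-2^{r-o(t)})$, and there are at most $2\cdot4^n$ choices of $j,z,S,u,v$.
\end{proof}

Fix an outcome as in Lemma~\ref{lem:choice}. We first connect outer vertices, with some room to spare.

\begin{lemma}\label{lem:outer}
If $x$ and $y$ are outer and $v=x+y$, then
\[\dist_G(x,y)\le\max\{|v_Z|,\,t-2L\}+|P|+\sum_{j=1}^2\max\{|v_{D_j}|,\,|D_j|-L\}.\]
\end{lemma}

\begin{proof}
We claim that while following $q/2$ rounds of $H$, we can change the key from any $z\notin\cC$ to any $z'\notin\cC$ using $|z+z'|$ additional steps. In each round, make one attempt to flip each incorrect coordinate, at a vertex carrying that label. An attempt fails only if it would produce a key in $\cC$, so two successive attempts in a round cannot both fail. Thus a round reduces $k$ incorrect coordinates to at most $\lceil k/2\rceil$. After $\log t$ rounds at most one is left, and the next attempt succeeds since $z'\notin\cC$. This proves the claim.

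Let $S=v_Z$ if $|v_Z|>3t/4$, and $S=Z$ otherwise. Apply Lemma~\ref{lem:choice} with type $1$, key $x_Z$, set $S$ and pair $(x_{D_1},v_{D_1})$. We obtain a chamber $c_1$ with directions $\alpha_1,\beta_1$ and a rail with ends $x_{D_1}$ and $x_{D_1}+U_1$. Put $z_1=c_1+e_{\beta_1}$ and $F_1=x_Z+z_1$. Then $z_1\notin\cC$, $F_1\subset S$ and $|F_1|\le2r+1$, so $|S\setminus F_1|>2t/3$.

Apply the lemma again with type $2$, key $z_1$, set $S\setminus F_1$ and pair $(y_{D_2},v_{D_2})$. We obtain $c_2,\alpha_2,\beta_2$ and a rail with ends $y_{D_2}$ and $y_{D_2}+U_2$. Put $z_2=c_2+e_{\beta_2}$ and $F_2=z_1+z_2$, so that $F_2\subset S\setminus F_1$ and $|F_2|\le2r+1$. Finally, apply Lemma~\ref{lem:ladder} with $a=x_P$ and $b=y_P$. We walk from $x$ to $y$ in five stages.
\begin{enumerate}
\item Follow the first $q/2$ rounds of $W_a$, changing the key to $c_1+e_{\alpha_1}$.
\item Enter chamber $c_1$ in direction $\alpha_1$. Follow the rail from $x_{D_1}$ to $x_{D_1}+U_1$, using its stations to change the restriction to $D_2$ into $y_{D_2}+U_2$. Leave in direction $\beta_1$.
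\item Follow the rest of $W_a$, changing the key from $z_1$ to $c_2+e_{\alpha_2}$.
\item Enter chamber $c_2$ in direction $\alpha_2$. Follow the rail from $y_{D_2}+U_2$ to $y_{D_2}$, using its stations to change the restriction to $D_1$ into $y_{D_1}$ and the restriction to $P$ from $a'$ into $b'$. Leave in direction $\beta_2$.
\item Follow $W_b$ backwards, changing the key from $z_2$ to $y_Z$.
\end{enumerate}
This takes $|W_a|+|W_b|+|a'+b'|\le|P|$ steps in $P$. It takes $\ell+|v_{D_j}+U_j|$ steps in $D_j$, which is bounded by~\eqref{eq:serve}. Since $\alpha_1\in c_1+x_Z$ and $\alpha_2\in c_2+z_1$, the number of steps in $Z$ is
\[|F_1|+|F_2|+|v_Z+F_1+F_2|.\]
If $|v_Z|>3t/4$, then $F_1$ and $F_2$ are disjoint subsets of $v_Z$ and this equals $|v_Z|$. Otherwise it is at most $3t/4+8r+4\le t-2L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The degrees were checked above, and the diameter of $G$ is at least that of $Q_n$. We show that $\dist_G(x,y)\le n$ for all $x,y$. If both are outer, this follows from Lemma~\ref{lem:outer}.

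Suppose both lie in chambers. Then $|x_Z+y_Z|\le t-2L-2$ by Lemma~\ref{lem:code}(i). From each of $x$ and $y$ we can reach a gate and leave the chamber in at most $L$ steps. The keys of the resulting outer vertices are at distance at most $t-2L$, so Lemma~\ref{lem:outer} connects these vertices in at most $n-2L$ steps.

Finally suppose that $y$ is outer and $x$ lies in a chamber of type $j$. Let $A$ be the set of coordinates on which $x$ and $y$ agree. If $x_{D_j}$ is a station, the two segments of its rail leading to the nearest gate on either side have at most $L$ edges in total, all with distinct directions. So one of them uses at most half of the directions in $A\cap D_j$, and we follow it. Let $s<L$ be its length, with $s=0$ if $x_{D_j}$ is a gate. Then leave the chamber in direction $\alpha$ or $\beta$, choosing one outside $A$ if possible. If $x'$ is the outer vertex reached and $v=x'+y$, these choices give
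\[s+|v_{D_j}|\le|D_j|\qquad\text{and}\qquad1+|v_Z|\le t.\]
By Lemma~\ref{lem:outer} we have $\dist_G(x',y)\le n-s-1$, and so $\dist_G(x,y)\le n$.
\end{proof}

\section{Distances in subgraphs of maximum degree three}\label{sec:three}

In this section we prove Theorem~\ref{thm:three}. Now we take the vertex set of $Q_n$ to be $V=\{-1,1\}^n\subset\mathbb R^n$, and write $d(x,y)$ for the Hamming distance, so that $\|x-y\|^2=4d(x,y)$.

If the theorem fails, then a random non-backtracking walk of length about $n$ has a positive chance of ending at Hamming distance about $n/2$ from its start. We compare this walk with a reversible Markov chain, and show that such a chain cannot move so far. Reversible chains have long been used in this way through Ball's notion of Markov type~\cite{Ball}; see in particular~\cite{LMN}. Here we need an estimate which also applies on events of small constant probability.

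Let $M$ be a symmetric stochastic matrix indexed by $V$, with $M(x,y)=0$ whenever $d(x,y)>m$. Let $(X_s)_{0\le s\le T}$ start at a uniformly random vertex and jump according to $M$ at the times of a Poisson process of rate one. Fix $0<\tau<T$, let $\Lambda$ be the sum of the Hamming lengths of the jumps up to time $\tau$, and put
\[Y=4d(X_0,X_T)-n-m(T-\tau),\qquad\xi=\Lambda-d(X_0,X_\tau)\ge0.\]
We will bound $Y$ in terms of $\xi$. In the application $d(X_0,X_T)\approx n/2$ and $mT\approx n$, so the contradiction comes entirely from the term $m\tau$. The first part of the next proof is a standard entropy computation for a chain conditioned at both ends; see~\cite{Leonard} for background.

\begin{lemma}\label{lem:bridge}
Let $S,S'\subset V$ and $0<h\le T$. If the event $B=\{X_0\in S,\ X_T\in S'\}$ has probability at least $e^{-h}$, then
\[\E[Y\mid B]\le4\E[\xi\mid B]+27m\sqrt{hT}.\]
\end{lemma}

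\begin{proof}
Let $0<\eta<1$, $f=\max\{1_S,\eta\}$ and $g=\max\{1_{S'},\eta\}$. Reweight the law of the chain in proportion to $f(X_0)g(X_T)$, and let $\E'$ denote the resulting expectation. It suffices to prove the inequality for $\E'$ and let $\eta\to0$. Put
\[f_s=e^{s(M-I)}f,\qquad g_s=e^{(T-s)(M-I)}g,\qquad W=\sum_xf_s(x)g_s(x).\]
The functions $f_s,g_s$ take values in $(0,1]$, and $W=2^n\E[f(X_0)g(X_T)]\ge2^ne^{-h}$ does not depend on $s$. After reweighting, the distribution of $X_s$ and the expected number of jumps from $x$ to $y$ per unit time are
\[\rho_s(x)=f_s(x)g_s(x)/W\qquad\text{and}\qquad w_s(x,y)=f_s(x)M(x,y)g_s(y)/W.\]
We often omit the subscript $s$, and use a dot for the derivative in $s$. From $\dot f_s=(M-I)f_s$ and $\dot g_s=(I-M)g_s$ we get
\begin{equation}\label{eq:rho}
\dot\rho(x)=\sum_y\big(w(y,x)-w(x,y)\big).
\end{equation}

We first show that $w$ is close to $w^*(x,y):=w(y,x)$. Norms of functions of $(s,x,y)$ are taken by integrating over $s\in[0,T]$ and summing over $x,y$. Let $\nu(x,y)=\rho(x)M(x,y)$, so $\|\nu\|_1=T$. Let $z=z_s(x,y)=g_s(y)/g_s(x)$, so $w=\nu z$. By~\eqref{eq:rho} and the inequality $z\ln z-z+1\ge(\sqrt z-1)^2$,
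\[\frac{d}{ds}\sum_x\rho(x)\ln g_s(x)=\sum_{x,y}\nu\cdot(z\ln z-z+1)\ge\sum_{x,y}(\sqrt w-\sqrt\nu)^2.\]
We have $\sum_x\rho_T(x)\ln g_T(x)\le0$, and by Jensen's inequality
\[-\sum_x\rho_0(x)\ln g_0(x)\le\ln\sum_x\frac{\rho_0(x)}{g_0(x)}\le\ln\frac{2^n}{W}\le h.\]
Hence $\|\sqrt w-\sqrt\nu\|_2^2\le h$, and Cauchy--Schwarz gives $\|w-\nu\|_1\le\sqrt h(\sqrt h+2\sqrt T)$. Reversing time and exchanging $f$ with $g$ gives the same bound for $w^*$. Thus
\begin{equation}\label{eq:sym}
\|w-\nu\|_1\le3\sqrt{hT}\qquad\text{and}\qquad\|w-w^*\|_1\le6\sqrt{hT}.
\end{equation}

Next consider the vector $u_s(x)=\E'[X_0\mid X_s=x]\in[-1,1]^n$. Explicitly,
\[f_s(x)u_s(x)=\sum_{x_0}e^{s(M-I)}(x,x_0)\,f(x_0)\,x_0.\]
So $f_su_s$ satisfies the same differential equation as $f_s$, which gives
\begin{equation}\label{eq:u}
\rho(y)\dot u(y)=\sum_xw(x,y)\big(u(x)-u(y)\big).
\end{equation}
Let $R(s)=\sum_x\rho(x)\|u(x)\|^2$ and $D(s)=\E'd(X_0,X_s)$. Note that $R(0)=n$, $D(0)=0$ and $n-2D(s)=\sum_x\rho(x)\langle u(x),x\rangle$. Differentiating with the help of~\eqref{eq:rho} and~\eqref{eq:u}, we obtain
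\[\dot R=-\sum_{x,y}w(x,y)\|u(x)-u(y)\|^2,\qquad2\dot D=\sum_{x,y}w(x,y)\langle u(x),x-y\rangle.\]
Add the second identity to its copy with the names $x$ and $y$ exchanged. Since $|\langle u(y),y-x\rangle|\le2m$ whenever $M(x,y)>0$, this yields
\[4\dot D\le\sum_{x,y}w(x,y)\langle u(x)-u(y),x-y\rangle+2m\sum_{x,y}|w-w^*|.\]
For $\lambda>0$ we have $\lambda\langle u(x)-u(y),x-y\rangle\le\|u(x)-u(y)\|^2+\lambda^2d(x,y)$, and therefore
\[4\lambda\dot D\le-\dot R+\lambda^2\sum_{x,y}w(x,y)d(x,y)+2\lambda m\sum_{x,y}|w-w^*|.\]
We integrate this with $\lambda=2$ on $[0,\tau]$ and with $\lambda=1$ on $[\tau,T]$. The integral of $\sum_{x,y}w(x,y)d(x,y)$ over the first interval is $\E'\Lambda$. Over the second it is at most $m(T-\tau)+3m\sqrt{hT}$, by~\eqref{eq:sym}. Using~\eqref{eq:sym} once more, together with $R(0)-R(T)\le n$, we get
\[4D(\tau)+4D(T)\le n+4\E'\Lambda+m(T-\tau)+27m\sqrt{hT},\]
which is the required inequality.
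\end{proof}

A few coordinates of $X_0$ and $X_T$ determine their distance approximately, and this lets us pass to general events. Write $Y_+=\max\{Y,0\}$.

\begin{lemma}\label{lem:tail}
If $T\ge16$ and $mT\le2n$, then $\E Y_+\le4\E\xi+O(nT^{-1/4})$, where the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $k=\lceil\sqrt T\rceil$ and sample $k$ coordinates uniformly and independently. Estimate $d(X_0,X_T)$ by $n/k$ times the number of samples on which $X_0$ and $X_T$ differ. The mean square error is at most $n^2/(4k)$, so we may fix a sample for which this bound holds. Let $\mathcal F$ be the partition of the probability space by the values of $X_0$ and $X_T$ on these coordinates. Conditional expectation minimizes the mean square error, so
\[\E\big|Y-\E[Y\mid\mathcal F]\big|\le2n/\sqrt k.\]
The partition has at most $4^k$ parts, each of the form considered in Lemma~\ref{lem:bridge}. Apply that lemma with $h=2k$ to the parts of probability at least $e^{-2k}$, and use $Y\le3n$ on the others. As $\xi\ge0$, we obtain
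\[\E Y_+\le4\E\xi+27m\sqrt{2kT}+3n\cdot4^ke^{-2k}+2n/\sqrt k.\]
Each of the last three terms is $O(nT^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that for some $C,\gamma>0$ there are counterexamples $G$ for infinitely many $n$. Increasing $C$, we may assume that it is an integer with $3\cdot2^{-C}\le\gamma/2$.

As $G$ is bipartite, K\H{o}nig's theorem gives a proper edge coloring with three colors. Each color defines an involution of $V$, which exchanges the ends of every edge of that color and fixes all other vertices. This gives a right action of the free product $\Gamma=\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$ on $V$. The elements of $\Gamma$ are the words $\omega$ in three letters with no two consecutive letters equal, and there are $3\cdot2^{\ell-1}$ words of each length $\ell\ge1$. Clearly $d(x,x\omega)\le|\omega|$, where $|\omega|$ is the length. Let $d_\ell$ be the random variable $d(x,x\omega)$, where $x\in V$ and the word $\omega$ of length $\ell$ are uniform and independent. We claim that, for large $n$,
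\begin{equation}\label{eq:far}
\PP(d_\ell\ge n/2-n^{2/3})\ge p:=\frac{2^{-C}\gamma}{7C}\qquad\text{for all }\ell\ge n+C.
\end{equation}

A ball of radius $n-C$ in $G$ has fewer than $3\cdot2^{n-C}\le\gamma2^n/2$ vertices. So for some $j$ with $n-C<j\le n+C$, at least $\gamma4^n/(4C)$ pairs $(x,y)$ satisfy $\dist_G(x,y)=j$. For each of them, a shortest path gives a word $\omega_{xy}$ of length $j$ with $x\omega_{xy}=y$. This word has $2^{\ell-j}$ extensions $\omega=\omega_{xy}\omega'$ of length $\ell$, and the resulting pairs $(x,\omega)$ are all distinct. There are at most $2^{\ell-j+1}$ possible words $\omega'$, and each acts as a permutation of $V$. Hence, for fixed $x$ and $\omega'$, only $o(2^n)$ vertices $y$ have $d(x,y\omega')<n/2-n^{2/3}$. The probability in~\eqref{eq:far} is therefore at least
\[\frac{2^{\ell-j}4^n\big(\gamma/(4C)-o(1)\big)}{2^n\cdot3\cdot2^{\ell-1}}\ge p,\]
as claimed.

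Next we choose a scale at which the walk has almost maximal speed. The function $\phi(\ell)=\E d_\ell$ satisfies $\phi(0)=0$ and $|\phi(\ell+1)-\phi(\ell)|\le1$. Passing to a subsequence of the values of $n$, we may therefore assume that $\phi(\lfloor sn\rfloor)/n$ converges to a limit $\psi(s)\le s$ for every $s\in[0,1]$. Put $\varepsilon=p/32$ and $\kappa=\sup_{0<s\le1}\psi(s)/s$, and fix $\theta\in(0,1]$ with $\psi(\theta)\ge(\kappa-\varepsilon)\theta$. Let $K$ be a constant which is large in terms of $p$ and $\theta$, and set
\[m=\lfloor n/K\rfloor,\qquad\tau=\theta K,\qquad T=(1+\varepsilon\theta)K.\]
Let $M$ be the transition matrix for applying a uniformly random word of length $m$. It is symmetric because inversion preserves length, so Lemma~\ref{lem:tail} applies.

We can write $X_s=X_0\omega_s$, where $\omega_s\in\Gamma$ is independent of $X_0$ and is the product of a Poisson number, with mean $s$, of independent uniform words of length $m$. The law of $\omega_s$ is invariant under the automorphisms of the Cayley tree of $\Gamma$ which fix the identity. So given $|\omega_s|=\ell$, the word $\omega_s$ is uniform and $d(X_0,X_s)$ is distributed as $d_\ell$. In each multiplication, at least $i$ pairs of letters cancel with probability at most $1/(3\cdot2^{i-1})$, so the expected loss of length is less than $2$. Consequently
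\begin{equation}\label{eq:length}
\E\big||\omega_s|-ms\big|\le m\sqrt s+2s.
\end{equation}

We now estimate both sides of Lemma~\ref{lem:tail}. Since each $X_s$ is uniform,
\[\E\Lambda=\tau\phi(m)=\big(\theta K\psi(1/K)+o(1)\big)n\le(\kappa\theta+o(1))n.\]
By~\eqref{eq:length}, $\E d(X_0,X_\tau)=\E\phi(|\omega_\tau|)\ge(\psi(\theta)-K^{-1/2}-o(1))n$. Thus
\[\E\xi\le(\varepsilon\theta+K^{-1/2}+o(1))n.\]
On the other hand, $mT=(1+\varepsilon\theta-o(1))n$, so~\eqref{eq:length} and Markov's inequality give
\[\PP(|\omega_T|<n+C)\le\frac{\sqrt2}{\varepsilon\theta\sqrt K}+o(1)\le\frac12.\]
By~\eqref{eq:far}, we have $d(X_0,X_T)\ge n/2-n^{2/3}$ with probability at least $p/2$. On this event
\[Y\ge n-4n^{2/3}-(1+\varepsilon\theta-\theta)n\ge\theta n/2.\]
Hence $\E Y_+\ge p\theta n/4$. Dividing the inequality of Lemma~\ref{lem:tail} by $n$ and letting $n\to\infty$, we find that
\[p\theta/4\le4\varepsilon\theta+O(K^{-1/4})=p\theta/8+O(K^{-1/4}).\]
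This is false for large $K$.
\end{proof}

Theorems~\ref{thm:four} and~\ref{thm:three} together give Theorem~\ref{thm:main}.

\section{Explicit construction in every dimension}\label{sec:six}

For Theorem~\ref{thm:six} we use a spanning copy of the wrapped butterfly in a cube; see~\cite{GHR} for embeddings of butterflies in hypercubes. Let $r\ge2$, fix a Hamilton cycle $F$ of $Q_r$, and write $i(f)$ for the direction of an edge $f$ of $F$. Take $r$ \emph{pivot coordinates} $1,\dots,r$ and $2^r$ \emph{edge coordinates} $f\in E(F)$. Let $\sigma$ be the linear map from this cube to $\F^r$ with $\sigma(e_i)=e_i$ and $\sigma(e_f)=e_{i(f)}$. In the graph $B_r$, a vertex $x$ is joined to $x+e_f$ and $x+e_{i(f)}$ for each of the two edges $f$ of $F$ at $\sigma(x)$. Either step moves $\sigma$ to the other end of $f$, so the rule is symmetric and $B_r$ is $4$-regular.

A \emph{lap} is a walk of length $2^r$ in $B_r$ during which $\sigma$ goes once around $F$. From any vertex, a lap can flip any prescribed set of edge coordinates. Its effect on the pivots depends only on this set.

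\begin{proof}[Proof of Theorem~\ref{thm:six}]
For $n\le6$ we take $Q_n$. The remaining values fall into two cases.

\textbf{Case 1: $7\le n\le36$.} Let $r=2$, $3$ or $4$ according as $n\le14$, $15\le n\le19$ or $n\ge20$. We choose a graph $H$ of diameter $r$ with $F\subset H\subset Q_r$. For $r\le3$ take $H=Q_r$. For $r=4$, let $F=v_0v_1\dots v_{15}$ be the Hamilton cycle whose sequence of directions is $1,2,1,3,2,1,2,4$ taken twice, and add the edges $v_iv_{i+5}$ for even $i$, with indices modulo $16$. These are edges of $Q_4$, and the result is the M\"obius--Kantor graph, which is cubic and has diameter $4$.

Use $r+2^r$ of the coordinates for $B_r$, and distribute the others among the values of $\sigma$, at most two per value if $r=2$ and at most one otherwise. At $x$ keep the four edges given by $B_r$, the directions assigned to $\sigma(x)$, and the pivot direction of the edge of $H$ outside $F$ at $\sigma(x)$, if there is one. The degree is at most $6$. To reach $y$, first correct all non-pivot coordinates during one lap, in at most $n-r$ steps in total. Then move $\sigma$ to $\sigma(y)$ along a shortest path of $H$, flipping only pivots. This takes at most $r$ steps and ends at $y$, since $\sigma$ and the edge coordinates determine the pivots.

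\textbf{Case 2: $n\ge37$.} Choose $(r_1,r_2)$ from the sequence $(4,3),(4,4),(5,4),(5,5),\dots$ and integers $b_1,b_2$ such that
\[n=2^{r_1}+2^{r_2}+b_1+b_2+4,\qquad r_j\le b_j\le2^{r_{3-j}}-2.\]
This is possible because the attainable values of $n$ form the overlapping intervals $[35,48]$, $[44,64]$, $[61,96]$, $[78,128],\dots$. For $j=1,2$, let block $j$ consist of $2^{r_j}$ edge coordinates and $b_j$ other coordinates, of which $r_j$ are pivots. Let $\sigma_j$ be the corresponding map. Call the four remaining coordinates $\alpha_0,\alpha_1,\beta_0,\beta_1$. The \emph{mode} of $x$ is the $j\in\{1,2\}$ with $j\equiv x_{\alpha_0}+x_{\alpha_1}\pmod2$.

Distribute $\beta_0,\beta_1$ and the $b_{3-j}$ non-edge coordinates of block $3-j$ among the values of $\sigma_j$, at most one per value. At a vertex $x$ of mode $j$ keep
\begin{itemize}
\item the four edges given by $B_{r_j}$ in block $j$;
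\item the direction assigned to $\sigma_j(x)$, if there is one;
\item the direction $\alpha_i$, where $i\equiv x_{\beta_0}+x_{\beta_1}\pmod2$.
\end{itemize}
These rules are symmetric, so the degree is at most $6$.

To go from $x$ of mode $j$ to $y$, make a lap in block $j$, switch mode, make a lap in block $3-j$, and switch mode again if $y$ has mode $j$. Each lap corrects the edge coordinates of its own block. The effect of both laps on the pivots is known in advance. So every non-edge coordinate of a block can be given its correct final value by at most one flip during the lap in the other block. In total this takes at most $n-4$ steps in the two blocks.

The direction of the second switch, if there is one, is determined by $y$. Exactly one direction for the first switch then gives $\alpha_0,\alpha_1$ their correct final values. Any two vertices of $Q_2$ are joined by a walk of length one or two, and such a walk visits both parities. We can therefore correct $\beta_0,\beta_1$ in at most two steps, divided between the laps so that the required direction is available at the first switch. Together with the switches, the walk has at most $n$ steps.
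\end{proof}

\section{Concluding remarks and open questions}\label{sec:concl}

We have determined $\Delta(n)$ for all but finitely many $n$, but we have not computed the threshold in Theorem~\ref{thm:main}. Some threshold is necessary, as $Q_3$ and the M\"obius--Kantor graph show that $\Delta(3)=\Delta(4)=3$. For the upper bound it may well be unnecessary.

\begin{question}
Is $\Delta(n)\le4$ for every $n$? For which $n$ is $\Delta(n)=3$?
\end{question}

By Theorem~\ref{thm:three}, the diameter of a spanning subgraph of maximum degree three exceeds $n$ by an amount tending to infinity. The proof gains only from a short initial part of the walk, and it does not give an excess linear in $n$.

\begin{question}
Does $Q_n$ have a spanning subgraph of maximum degree $3$ and diameter $(1+o(1))n$?
\end{question}

\end{document}
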